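\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\runin}[1]{\medskip\noindent{\bfseries\sffamily #1.}}

\title{Mapping polygons to the grid by merging cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouts et al.\ proved that every simple polygon $P$ has a simple pixel-based
approximation $Q$ within constant Hausdorff distance, measured both between the
regions and between their boundaries. We give a shorter proof with the same
constants. A parity rule turns the boundary of a naive rounding of $P$ into
disjoint cycles, and flipping single pixels merges these cycles into one. The
proof needs no analysis of holes, and the only topological property of $P$ that
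it uses is that its boundary is connected. The construction also matches the
original running time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Rounding a shape to pixels is a basic operation of digital geometry~\cite{klette}.
It is easy to keep the result close to the input, but harder to keep it in one
piece: thin parts break, narrow inlets close, and pixels end up touching at a
corner. We work with the unit grid, whose \emph{vertices} are the integer points,
whose \emph{edges} join vertices at distance $1$, and whose \emph{cells} (pixels)
are the closed unit squares between them. We identify a set of cells with its
union. Its boundary consists of the edges that have a cell of the set on exactly
one side.

\runin{Mapping polygons}
Following Bouts, Kostitsyna, van Kreveld, Meulemans, Sonke and
Verbeek~\cite{bouts}, we call a finite set of cells a \emph{grid polygon} if its
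boundary is one simple cycle. Such a set is simply connected, and it has no
\emph{point-contacts}, that is, no boundary vertices of degree four. Motivated by
schematic maps and picture puzzles, Bouts et al.\ showed that every simple polygon
is close to a grid polygon. Van der Hoog et al.~\cite{hoog} later studied the
mapping of several disjoint regions to connected sets of cells that do not touch.
For the single-polygon theorem we know of no proof other than the original one.

That proof builds the grid polygon from four sets of cells. Two of them secure the
distance bounds, a third repairs point-contacts, and a fourth connects the pieces.
Its crucial lemma excludes holes in the first two sets by drawing a closed curve
inside the input polygon. A second lemma shows that the repairs create no new
holes or point-contacts and that they can connect all pieces.

\runin{Similarity}
For compact sets $X$ and $Y$, the directed Hausdorff distance is
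$d_H(X,Y)=\max_{x\in X}\min_{y\in Y}\|x-y\|$, where the norm is Euclidean unless
we say otherwise. A simple polygon $P$ is a closed region with boundary
$\partial P$. Closeness of two regions and closeness of their boundaries are
separate requirements, so there are four directed distances to bound.

\runin{Contributions}
In Section~\ref{sec:construction} we reprove the main theorem of Bouts et al.:
every simple polygon $P$ has a grid polygon $Q$ with
$d_H(P,Q),\,d_H(\partial P,\partial Q)\le\frac12\sqrt2$ and
$d_H(Q,P),\,d_H(\partial Q,\partial P)\le\frac32\sqrt2$. We reason about the
boundary of $Q$ instead of its interior. Seen this way, a hole and a stray
component are the same defect, namely one cycle too many, and the same flip
removes either. Point-contacts never arise. In Section~\ref{sec:algorithm} we show
that the construction takes $O(n+B)$ time for $n$ input edges and $B$ output
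cells, as theirs does. We do not revisit their hardness, lower-bound or Fr\'echet
results.

Several ingredients are borrowed. From Bouts et al.\ we take the idea of treating
cells according to the parity of their row and column, the squares around grid
vertices (which appear in their Fr\'echet construction), and the use of vertical
decompositions for the running time. Merging two cycles by flipping a cell is a
standard move for Hamiltonian cycles in grid graphs; see Umans and
Lenhart~\cite{umans}. Dafner et al.~\cite{dafner} perform such merges along a
spanning tree, and a parity pattern like ours underlies Kasteleyn's count of
Hamiltonian cycles in the Manhattan lattice~\cite{kasteleyn}. What we add is a
starting configuration from which the merging cannot get stuck and stays near
$\partial P$.

\section{Hausdorff distance}
\label{sec:hausdorff}

Fix a simple polygon $P$. We first construct $Q$ and prove that it is a grid
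polygon, then bound the distances, and finally turn to the running time.

\subsection{Construction}
\label{sec:construction}

The \emph{square} of a vertex is the closed axis-parallel unit square centered at
it. These squares cover the plane. A vertex is \emph{marked} if its square meets
$\partial P$. Otherwise its square lies in the interior of $P$ or is disjoint from
$P$, and we call the vertex \emph{inner} or \emph{outer}, respectively. No cell
has both an inner and an outer corner, since its center lies in the squares of all
four corners.

The marked vertices induce a connected subgraph of the grid. Indeed, split them
into two nonempty classes. As $\partial P$ is connected, some point of
$\partial P$ lies in a square of each class. The vertices whose squares contain
this point are all marked and form an edge or a $4$-cycle, so some edge joins the
two classes.

A cell is \emph{even} if its row and column numbers are both even, \emph{odd} if
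both are odd, and \emph{mixed} otherwise. Every vertex has one even and one odd
cell, diagonally opposite, and two mixed cells. Every edge is a side of exactly
one mixed cell. To \emph{flip} a cell is to remove it from $Q$ if it is present
and to add it otherwise. We build the finite set $Q$ in three steps.

\begin{description}
\item[Step 1:] Let $Q$ consist of all cells that have an inner corner.
\item[Step 2:] At every marked vertex, put the even cell in $Q$ and take the odd
cell out of $Q$.
\item[Step 3:] While some edge joins two marked vertices on different cycles of
$\partial Q$, flip the mixed cell that has this edge as a side.
\end{description}

Each mixed cell at a vertex shares one side with the even cell and one with the
odd cell of that vertex. Since Step~3 changes only mixed cells, the following
holds from the end of Step~2 onward.
\begin{equation}\tag{$*$}\label{eq:one}
\parbox{0.85\textwidth}{\itshape If $v$ is a marked corner of a mixed cell, then
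exactly one of the two sides of that cell at $v$ belongs to $\partial Q$.}
\end{equation}

\begin{lemma}\label{lem:cycles}
After Step~2, $\partial Q$ consists of vertex-disjoint cycles. Every marked vertex
lies on a cycle, and every cycle contains a marked vertex.
\end{lemma}
\begin{proof}
By~\eqref{eq:one}, a marked vertex has degree two in $\partial Q$. At an unmarked
vertex, Step~1 selects all four cells or none, and Step~2 changes at most one of
them: the odd cell if the vertex is inner, the even cell if it is outer. So either
the vertex is not on $\partial Q$, or its boundary edges are its two sides of the
changed cell. Thus all degrees are zero or two. Moreover, a cycle through an
unmarked vertex keeps turning around the same changed cell until it meets a marked
vertex. It does meet one, because every changed cell has a marked corner.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}
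\foreach \s in {0,6}{
  \begin{scope}[xshift=\s cm]
    \draw[gray!50] (0,0) rectangle (1,1);
    \node at (0.5,0.5) {$c$};
    \draw[very thick,dashed] (0,1) .. controls (-1.6,1.5) and (-1.6,-0.5) .. (0,0);
    \draw[very thick,dashed] (1,1) .. controls (2.6,1.5) and (2.6,-0.5) .. (1,0);
    \fill (0,1) circle (2.5pt);
    \fill (1,1) circle (2.5pt);
    \node at (0,1.3) {$v$};
    \node at (1,1.3) {$w$};
  \end{scope}}
\draw[very thick] (0,0)--(0,1) (1,0)--(1,1);
\draw[very thick] (6,0)--(7,0) (6,1)--(7,1);
\draw[->] (3,0.5)--(4,0.5);
\end{tikzpicture}
\caption{Flipping $c$ merges the cycles through the marked vertices $v$ and $w$.
It does not matter whether $c$ is added or removed, or whether the cycles are
nested.}
\label{fig:flip}
\end{figure}

\begin{lemma}\label{lem:merge}
Step~3 terminates, and $\partial Q$ is then a single cycle through all marked
vertices.
\end{lemma}
\begin{proof}
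Let $vw$ be an edge between marked vertices on different cycles, and let $c$ be
its mixed cell (Fig.~\ref{fig:flip}). The side $vw$ is not in $\partial Q$, so
by~\eqref{eq:one} the two sides of $c$ perpendicular to it are. The fourth side is
not, as it would put $v$ and $w$ on the same cycle. Flipping $c$ therefore deletes
one edge from each of the two cycles and joins the resulting paths into one cycle
on the same vertices.

Hence each flip preserves the properties in Lemma~\ref{lem:cycles} and lowers the
number of cycles. When no flip applies, adjacent marked vertices lie on the same
cycle. The marked vertices are connected, so they all lie on one cycle. There is
no other cycle, since every cycle contains a marked vertex.
\end{proof}

\runin{Upper bounds}
Call a cell \emph{near} if it has a marked corner. Steps~2 and~3 change only near
cells. So any other cell either has four inner corners and lies in both $P$ and
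$Q$, or has four outer corners and is not in $Q$.

\begin{lemma}\label{lem:distance}
In the $L_\infty$ metric, $d_H(P,Q),\,d_H(\partial P,\partial Q)\le\frac12$ and
$d_H(Q,P),\,d_H(\partial Q,\partial P)\le\frac32$.
\end{lemma}
\begin{proof}
A point $p\in P$ lies in the square of a vertex $v$ that is inner or marked, and
so is within distance $\frac12$ of $v$. The even cell at $v$ is added in Step~1
or~2 and never removed, so $v\in Q$. If $p\in\partial P$, then $v$ is marked, and
$v\in\partial Q$ by Lemma~\ref{lem:merge}.

Every point of a near cell is within distance $1$ of a marked vertex, hence within
$\frac32$ of $\partial P$. Every cell of $Q$ is near or lies in $P$, which bounds
$d_H(Q,P)$. Finally, an edge of $\partial Q$ separates a cell in $Q$ from a cell
not in $Q$. One of the two is near, since otherwise their common corners would be
both inner and outer. This bounds $d_H(\partial Q,\partial P)$.
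\end{proof}

Euclidean distances exceed $L_\infty$ distances by a factor of at most $\sqrt2$,
so Lemmas~\ref{lem:merge} and~\ref{lem:distance} complete the proof.

\begin{theorem}[Bouts et al.~\cite{bouts}]\label{thm:main}
Every simple polygon $P$ admits a grid polygon $Q$, simply connected and free of
point-contacts, with
\[
d_H(P,Q),\ d_H(\partial P,\partial Q)\le\tfrac12\sqrt2
\qquad\text{and}\qquad
d_H(Q,P),\ d_H(\partial Q,\partial P)\le\tfrac32\sqrt2 .
\]
\end{theorem}

\subsection{Algorithm}
\label{sec:algorithm}

Theorem~\ref{thm:main} does not depend on this section, in which we recover the
time bound of~\cite{bouts}. Let $P$ have $n$ edges and let $Q$ have $B$ cells. We
use a real RAM with the floor function. Like Bouts et al., we rely on Chazelle's
theorem~\cite{chazelle} that the vertical decomposition of the interior and the
exterior of a simple polygon can be computed in $O(n)$ time. This decomposition
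consists of $O(n)$ \emph{walls}, which extend up and down from the vertices of $P$
until they hit $\partial P$, and the $O(n)$ trapezoids between them, some
unbounded.

Every inner or marked vertex is a corner of an even cell of $Q$, so there are at
most $4B$ such vertices. Their squares cover $P$, so $P$ has width and height
$O(B)$. Radix sort therefore lets us order $O(B)$ grid objects around $P$ by row
or column, and link neighbors, in $O(B)$ time.

\begin{lemma}\label{lem:classify}
The inner vertices and the marked vertices can be listed in $O(n+B)$ time.
\end{lemma}
\begin{proof}
If $P$ lies in the interior of one square, its center is the only vertex to list.
Otherwise a square meets $\partial P$ exactly when one of its sides does, and any
other square is inside or outside $P$ along with its sides. So it suffices to list
the $O(B)$ sides of squares that meet $P$, noting which of them miss $\partial P$.
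By symmetry we consider only vertical sides.

These lie on the $O(B)$ lines $x\in\mathbb Z+\frac12$ that meet $P$. Removing
$\partial P$ from such a line leaves open intervals, which we call \emph{gaps}. A
gap is \emph{long} if its length exceeds $1$. A side misses $\partial P$ exactly
when it lies in a long gap. The lower ends of the long gaps on a line are points
of $\partial P$ more than $1$ apart, so they lie on different sides that meet $P$.
Only one gap per line has no lower end. Hence there are $O(B)$ long gaps.

Every gap is a wall or a vertical cross-section of a trapezoid. We test the walls
one by one. Within a trapezoid, the length of the cross-section is infinite or a
linear function of $x$. The lines on which it is long are thus consecutive, and we
find the first and last in constant time. This yields all long gaps in $O(n+B)$
time, each labeled as interior or exterior. We sort them by line and by rounded
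lower end. Scanning each line, and jumping over the exterior long gaps, then lists
the required sides in $O(B)$ time.
\end{proof}

Given these lists, Steps~1 and~2 take $O(B)$ time, as does tracing the resulting
cycles. For Step~3, form the graph that has a node for each cycle and an arc for
each edge between marked vertices on different cycles. It has size $O(B)$, and it
is connected because the marked vertices are connected and meet every cycle. We
compute a spanning tree and flip the mixed cell of each tree arc. By the proof of
Lemma~\ref{lem:merge}, the cycles at any moment correspond to the components of
the forest processed so far. Each flip is therefore a legal move of Step~3, and
one cycle remains at the end.

\begin{theorem}[Bouts et al.~\cite{bouts}]\label{thm:algorithm}
Given a simple polygon with $n$ edges, a grid polygon as in
Theorem~\ref{thm:main} can be computed in $O(n+B)$ time, where $B$ is its number
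of cells.
\end{theorem}

\section{Conclusion}
\label{sec:conclusion}

We obtained the Hausdorff theorem of Bouts et al.\ from one parity rule and one
local move. Section~\ref{sec:construction} uses only that $P$ is compact and that
$\partial P$ is nonempty and connected, so Theorem~\ref{thm:main} holds for every
such set. If $\partial P$ has $k$ components, as for a polygon with $k-1$ holes,
then the marked vertices form at most $k$ connected sets. The same three steps
then give the same distance bounds, with a boundary of at most $k$ disjoint
cycles. Bouts et al.\ showed that the constant $\frac32$ is best possible in the
$L_\infty$ metric. In the Euclidean metric, our proof leaves the gap between their
lower bound $\frac32$ and the upper bound $\frac32\sqrt2$ unchanged.

\end{document}
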